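# Eisenbud's matrix factorization theorem without normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mori and Ueyama defined noncommutative matrix factorizations of an arbitrary element $f$ of a ring $S$, and related them to totally reflexive modules when $f$ is regular and normal. We prove both of their equivalences for every ring and every element, with $S/(f)$ replaced by an explicit dg algebra. We prove the stable equivalence with $S/(f)$ itself for a class of elements that strictly contains the regular normal ones. For free algebras we determine exactly when that equivalence holds, and we classify the Gorenstein projective modules over every standard graded algebra with one relation.

## 1. Introduction

### Setting

Modules are right modules unless stated otherwise. Let $S$ be a ring and $f\in S$, and put $I=SfS$ and $A=S/I$.

A *factorization* $\phi$ of $f$ is a sequence of $r_i\times r_{i+1}$ matrices $\Phi^i$ over $S$, for $i\in\mathbb Z$, with
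$$r_{i+2}=r_i,\qquad \Phi^i\Phi^{i+1}=f\cdot 1 .$$
A morphism $\phi\to\psi$ is a sequence of matrices $\mu^i$ with $\mu^i\Phi^i=\Psi^i\mu^{i+1}$. We write $\mathrm{NMF}_S(f)$ for this category. The *square* factorizations, those with $r_0=r_1$, form the category of [MU, Remark 2.2(1)]. Under the hypotheses of the main theorem of [MU], every factorization is square (§2.4).

If $S$ is graded and $f\in S_d$, the category $\mathrm{NMF}^{\mathbb Z}_S(f)$ is defined using degree-preserving maps $\Phi^i:F^{i+1}\to F^i$ of graded free modules with $F^{i+2}=F^i(-d)$.

Let $\mathcal F$ consist of the factorizations with $(\Phi^{2j},\Phi^{2j+1})=(1,f)$. Let $\mathcal G$ consist of the direct sums of these and of those with $(\Phi^{2j},\Phi^{2j+1})=(f,1)$. Put $\underline{\mathrm{NMF}}=\mathrm{NMF}/\mathcal G$. Let $\operatorname{Coker}\phi$ be the cokernel of $\Phi^0$ over $A$.

A module is *totally reflexive* if it is the cokernel of a differential in an acyclic complex of finitely generated projectives whose dual is acyclic. Such a complex is a *complete resolution*. We write $\mathrm{TR}^{\mathbb Z}_S(A)$ for the graded totally reflexive $A$-modules of finite projective dimension over $S$. For categories of modules, underlining denotes the quotient by finitely generated free modules.

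### Previous results

The main theorem of Mori and Ueyama [MU, Theorems 6.5 and 6.6] extends work of Eisenbud [E] and of Cassidy–Conner–Kirkman–Moore [CCKM]. It gives equivalences
$$\mathrm{NMF}^{\mathbb Z}_S(f)/\mathcal F\simeq \mathrm{TR}^{\mathbb Z}_S(A),\tag{E1}$$
$$\underline{\mathrm{NMF}}^{\mathbb Z}_S(f)\simeq \underline{\mathrm{TR}}^{\mathbb Z}_S(A),\tag{E2}$$
both induced by $\operatorname{Coker}$. It assumes that $f$ is regular and normal, and that $S$ is a graded quotient of a right noetherian connected graded algebra of finite global dimension.

Chen [C1, Theorem 3] proved the ungraded stable equivalence over an arbitrary ring, using projective components. He also proved versions for infinitely generated modules. His element is still regular and normal, as in his extension to complete intersections [C2].

In the commutative case, Pippi [P] removed regularity by passing to the derived zero locus, following [BRTV]. Bergh–Erdmann [BE] and Bergh–Jorgensen [BJ] treat certain zero-divisors that are central up to a twist. I know of no earlier version of the theorem for non-normal elements.

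### New results

For any pair $(S,f)$, define the ring
$$N=\{(a_j)_{j\in\mathbb Z}\in S^{\mathbb Z} : a_jf=fa_{j+1}\text{ for all }j\}.$$
In the graded case, take the direct sum over $n$ of the groups of such sequences in $S_n$. Let $\nu$ be the automorphism $\nu(a)_j=a_{j+1}$, and regard $f$ as a constant sequence. Then $af=f\nu(a)$ and $\nu(f)=f$. Define a dg ring
$$K=N\oplus tN,\qquad at=t\nu(a),\quad t^2=0,\quad \partial t=f,$$
with $t$ in homological degree $1$ (and internal degree $d$).

Let $\mathrm{TR}_N(K)$ be the full subcategory of the derived category $D(K)$ on the objects $X$ such that:

* (a) over $N$, $X$ is quasi-isomorphic to a bounded complex of finitely generated free modules;
* (b) $H_i(X)=0$ for $i<0$;
* (c) $\operatorname{Ext}^i_K(X,K)=0$ for $i>0$.

**Theorem A.**

1. For every ring $S$ and every $f\in S$ there are equivalences
$$\mathrm{NMF}_S(f)/\mathcal F\simeq\mathrm{TR}_N(K),\qquad \underline{\mathrm{NMF}}_S(f)\simeq\underline{\mathrm{TR}}_N(K).$$
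The same holds in the graded case.
2. If $f$ is regular, then $N$ is the largest subring of $S$ having $f$ as a normal element. In this case $\mathrm{TR}_N(K)$ is the category of totally reflexive $N/fN$-modules with a finite resolution by finitely generated free $N$-modules.
3. Let $S$ be connected graded and $0\ne f\in S_d$, with $d\ge1$. Then $\operatorname{Coker}:\mathrm{NMF}^{\mathbb Z}_S(f)/\mathcal F\to\operatorname{grmod}A$ is fully faithful if and only if $f$ is regular and normal.

Parts 1 and 2 contain the theorem of [MU]. Part 3 shows that (E1) cannot hold for any further elements unless $A$ is replaced. In contrast, (E2) does hold for further elements.

**Definition.** Let $S$ be a connected graded algebra over a field $k$, and let $f\in S_d$ be regular, with $d\geq1$. Let $R\subseteq S$ be a graded subalgebra having $f$ as a normal element, and put $B=R/fR$. We call $f$ *inert over $R$* if:

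* (I1) $A$ is graded free as a left and as a right $B$-module;
* (I2) $I=\bigoplus_\gamma e_\gamma fS$ for some homogeneous $e_\gamma\in S$ that lift a right $B$-basis of $A$.

A regular normal element is inert over $R=S$. For $R=k[f]$ the condition is Anick's strong freeness, or inertness [An]. Further examples are in §3.1.

**Theorem B.** Let $f$ be inert over $R$. Then $N=R$, and $\operatorname{Coker}$ induces an equivalence
$$\underline{\mathrm{NMF}}^{\mathbb Z}_S(f)\simeq\underline{\mathrm{TR}}^{\mathbb Z}_S(S/(f)).$$
Moreover, suppose a graded $A$-module has a resolution by finitely generated free modules and has finite projective dimension over $S$. Then one of its syzygies is of the form $\operatorname{Coker}\phi$.

Call a homogeneous element $w$ of a free algebra $S$ *bordered* if $w\in bS\cap Sb$ for some homogeneous $b$ with $0<\deg b<\deg w$. Such a $b$ is a *border* of $w$.

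**Theorem C.** Let $S=k\langle x_1,\dots,x_n\rangle$ with $\deg x_i=1$, and let $f\neq0$ be homogeneous of positive degree. Write $f=cw^m$ with $c\in k$, $w$ homogeneous and $m$ maximal.

1. Suppose $w$ is unbordered. Then $f$ is inert over $k[w]$, and $A$ has self-injective dimension at most $2$. Up to projective summands, the Gorenstein projective $A$-modules are exactly the direct sums of the modules $A/w^jA$ with $0<j<m$. Also
$$\underline{\mathrm{TR}}^{\mathbb Z}_S(A)\simeq\underline{\operatorname{grmod}}\;k[w]/(w^m).$$
2. Suppose $w$ is bordered. Then $A$ has infinite self-injective dimension. Every module $M$ with $\operatorname{Ext}^i_A(M,A)=0$ for $i\gg0$ has projective dimension at most $2$. In particular, every Gorenstein projective module is projective.
3. The equivalence (E2) holds if and only if $m=1$ or $w$ is unbordered.

The Gorenstein projective modules here, and the module $M$ in part 2, need not be graded or finitely generated. For example, (E2) holds for $(xy-yx)^m$ and fails for $(xyx)^2$.

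The only nonstandard external input is a theorem of Gerasimov, stated in §4 and used only for Theorem C.

## 2. Proof of Theorem A

We write out the ungraded case of parts 1 and 2. In the graded case all choices are made homogeneous.

### 2.1. Factorizations as dg modules

A dg $K$-module is a complex of $N$-modules with an additive operator $h(x)=(-1)^{|x|}xt$ of degree $1$ satisfying
$$h(xa)=h(x)\nu(a),\qquad h^2=0,\qquad (\partial h+h\partial)(x)=xf .$$

For a factorization $\phi$ we have $\Phi^if=\Phi^i\Phi^{i+1}\Phi^{i+2}=f\Phi^{i+2}$. Hence $\alpha=(\Phi^{2j})_j$ and $\beta=(\Phi^{2j+1})_j$ are matrices over $N$. The equations defining $\phi$ become
$$\alpha\beta=f,\qquad\beta\,\nu(\alpha)=f.\tag{1}$$
A morphism $\mu$ likewise satisfies $\mu^if=f\mu^{i+2}$. It is therefore the same as a pair $(\mu_0,\mu_1)$ of matrices over $N$ with $\mu_0\alpha=\alpha'\mu_1$ and $\mu_1\beta=\beta'\nu(\mu_0)$.

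Let $X_\phi$ be the complex $N^{r_1}\xrightarrow{\alpha}N^{r_0}$ in degrees $1,0$, with $h(x)=\beta\nu(x)$ in degree $0$. Equations (1) are exactly the dg module axioms for $X_\phi$. So $\phi\mapsto X_\phi$ identifies $\mathrm{NMF}_S(f)$ with the category of dg $K$-modules that lie in degrees $0,1$ and have finitely generated free terms over $N$.

Objects of $\mathcal F$ become acyclic, and the factorizations $(f,1)$ become the finitely generated free $K$-modules. Thus the second equivalence in part 1 follows from the first.

### 2.2. Proof of part 1

**Full faithfulness.** We use a version of the Shamash–Eisenbud resolution (see [E]). Put $\alpha_0=\alpha$, $\alpha_1=\beta$ and $\alpha_{i+2}=\nu(\alpha_i)$. Let $P$ be the semifree $K$-module with a row $\epsilon_i$ of $r_i$ generators in each degree $i\ge0$, and with
$$\partial\epsilon_i=\epsilon_{i-1}\alpha_{i-1}-h(\epsilon_{i-2}),$$
where $\epsilon_i=0$ for $i<0$. This is a differential, because
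$$\partial^2\epsilon_i=\epsilon_{i-2}f-h(\epsilon_{i-3})\alpha_{i-1}-\epsilon_{i-2}f+h(\epsilon_{i-3})\nu(\alpha_{i-3})=0.$$

Send $\epsilon_0,\epsilon_1$ to the standard bases of $X_\phi$ and the other $\epsilon_i$ to zero. This defines a chain map $\pi:P\to X_\phi$. The entries of $\epsilon_0,\epsilon_1$, together with those of $\epsilon_i,\partial\epsilon_i$ for $i\ge2$, form an $N$-basis of $P$. The latter entries span $\ker\pi$, which is therefore acyclic. So $\operatorname{Hom}_{D(K)}(X_\phi,X_\psi)$ is the group of homotopy classes of chain maps $P\to X_\psi$.

For degree reasons, such a chain map kills $\epsilon_i$ for $i\ge2$. It therefore factors uniquely through $\pi$. This proves fullness.

A homotopy is determined by its value on $\epsilon_0$, a matrix $\theta$. So the null-homotopic maps are those of the form $(\mu_0,\mu_1)=(\alpha'\theta,\theta\alpha)$. Such a map is $(1,\alpha)$ followed by $(\alpha'\theta,\theta)$, and so factors through the object of $\mathcal F$ of rank $r_0$. This proves faithfulness modulo $\mathcal F$.

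**The essential image.** The dg $K$-module $\operatorname{Hom}_N(K,N)$ is free of rank one on the cycle $a+tb\mapsto b$, which has degree $-1$. By adjunction,
$$\operatorname{Ext}^i_K(X,K)\cong\operatorname{Ext}^{i+1}_N(X,N).\tag{2}$$
Hence every $X_\phi$ lies in $\mathrm{TR}_N(K)$.

Conversely, let $X\in\mathrm{TR}_N(K)$, and take a complex as in (a). By (b), its terms in negative degrees can be split off one at a time. By (c) and (2), so can its terms in degrees above $1$. What remains is a two-term complex of finitely generated stably free modules. After adding a contractible free complex, we find that $X$ is quasi-isomorphic over $N$ to a complex $N^s\to N^r$ in degrees $1,0$.

Choose a semifree resolution $Y$ of $X$ over $K$, concentrated in degrees $\geq0$. Since $H_0(X)$ is finitely generated, we may take $Y_0$ finitely generated and free over $N$. The quotient
$$Z=Y/(Y_{\ge2}+\partial Y_2)$$
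is a dg $K$-module in degrees $0,1$, quasi-isomorphic to $X$. The cone of a quasi-isomorphism $(N^s\to N^r)\to Z$ is a split exact sequence
$$0\to N^s\to N^r\oplus Z_1\to Z_0\to0.$$
So $N^r\oplus Z_1$ is finitely generated and free. Adding to $Z$ the object of $\mathcal F$ of rank $r$ gives a module of the form $X_\phi$. ∎

### 2.3. Proof of parts 2 and 3

Let $f$ be regular. Then $(a_j)\mapsto a_0$ embeds $N$ in $S$, and $f$ is normal in the image. If $f$ is normal in a subring, every element of that subring extends to a sequence in $N$. This proves the first claim of part 2.

The map $K\to N/fN$ is a quasi-isomorphism, so it identifies the two derived categories. Each $\Phi^i$ is injective, so $X_\phi$ is quasi-isomorphic to the module $\operatorname{coker}\alpha$.

Reduce the matrices $\Phi^i$ modulo $fN$ to obtain a complex $U(\phi)$ of free $N/fN$-modules. It is acyclic, since $\Phi^ix=fy=\Phi^i\Phi^{i+1}y$ implies $x=\Phi^{i+1}y$. The same argument with rows shows that its dual is acyclic. So $U(\phi)$ is a complete resolution of $\operatorname{coker}\alpha$. Conversely, a totally reflexive module with a finite resolution by finitely generated free $N$-modules satisfies (a)–(c). This proves part 2. Taking $N=S$ gives the "if" direction of part 3.

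Now suppose that the functor in part 3 is fully faithful. Apply this to the rank-one factorization $(f,1)$ and its degree shifts. By part 1, the map
$$N/fN=H_0(K)\to A,\qquad (a_j)\mapsto \bar a_0,$$
is bijective. Let $S'$ be the image of $N\to S$. Then $f\in S'$ and $S=S'+SfS$, so $S'=S$ by induction on degree. Hence $f$ is normal.

Suppose $a\ne0$ is homogeneous of least degree with $fa=0$. Choose a homogeneous $(a_j)\in N$ with $a_1=a$, and replace $a_j$ by $0$ for all $j\le0$. The new sequence lies in $N$ and maps to $0$ in $A$. So it equals $fc$ for some $c\in N$ of smaller degree. Then $fc_0=0$, so $c_0=0$ by minimality. This gives $a=fc_1=c_0f=0$, a contradiction. The other side is symmetric, so $f$ is regular. ∎

In particular, the hypothesis that $f$ is regular and normal, which is implicit in [MU, Proposition 6.4], is necessary there.

### 2.4. Square matrices

Let $f$ be regular and let $S$ or $N$ be right noetherian. Then every factorization is square. Indeed, $\Phi^0$ and $\Phi^1$ are injective, and a nonzero right noetherian ring $\Lambda$ admits no injection $\Lambda^{n+1}\to\Lambda^n$. Under the hypotheses of [MU] we have $N=S$, and the modules in their category $\mathrm{TR}_S^{\mathbb Z}(A)$ satisfy (a)–(c). So Theorem A recovers their theorem.

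In [MU, Remark 4.7] it is left open whether the two ranks always agree for a regular normal element of a locally finite connected graded algebra. They need not, as the following homogenized form of Leavitt's construction [L] shows.

Take a nonzero vector space $V\cong V\oplus V$. Choose $x_1,x_2,y_1,y_2\in\operatorname{End}V$ with $y_ix_j=\delta_{ij}$ and $x_1y_1+x_2y_2=1$. Let $S\subseteq(\operatorname{End}V)[z]$ be the connected graded algebra generated by the four elements $x_iz,y_iz$. Then $f=z^2\in S$ is central and regular, and
$$\Phi^{2j}=(x_1z\ \ x_2z),\qquad\Phi^{2j+1}=(y_1z\ \ y_2z)^{T}$$
is a factorization. Its cokernel $M$ has $\sum(-1)^i\dim\operatorname{Tor}^S_i(M,k)=-1$. This number is $0$ for the cokernel of any square factorization, and in particular for free $A$-modules. So both (E1) and (E2) fail here if only square factorizations are allowed.

## 3. Inert elements

In this section all modules are graded and bounded below in the internal grading. We use three standard facts about a connected graded algebra $\Lambda$.

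* (F1) A module $M$ is free if and only if $\operatorname{Tor}_1^\Lambda(M,k)=0$.
* (F2) Any complex $W$ of free modules is the direct sum of a contractible complex and a complex whose $i$-th term is $H_i(W\otimes_\Lambda k)\otimes_k\Lambda$. (Lift a complement of the cycles of $W\otimes_\Lambda k$, and split off the subcomplex it generates.)
* (F3) Stable maps between totally reflexive modules are homotopy classes of chain maps between complete resolutions. The syzygy functor $\Omega$ is an autoequivalence of their stable category.

We also use the following change-of-rings sequence, which needs no grading. For an $A$-module $M$ we have $\operatorname{Tor}_1^S(M,A)=M\otimes_AI/I^2$. So an $S$-projective resolution $0\to G_1\to G_0\to M\to0$ gives an exact sequence
$$0\to M\otimes_AI/I^2\to G_1/G_1I\to G_0/G_0I\to M\to0.\tag{3}$$

### 3.1. A numerical criterion and examples

Assume (I1), and let $e_\gamma$ lift a homogeneous right $B$-basis of $A$. Then $S=\sum e_\gamma R+I$, so $I=\sum e_\gamma fS+I^2$. By Nakayama's lemma the elements $e_\gamma f$ generate $I$. If $S$ is locally finite, comparing Hilbert series shows that (I2) is equivalent to
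$$\frac1{H_A(z)}=\frac1{H_S(z)}+\frac{z^d}{H_B(z)}.\tag{4}$$

Let $S$ and $C$ be locally finite connected graded algebras, and let $f\in S$ be inert over $R$.

* The element $f$ is inert over $R\otimes C$ in $S\otimes C$. Condition (I1) is preserved, and each Hilbert series in (4) is multiplied by $H_C$.
* The element $f$ is inert over $R$ in the free product $S*C$. A free product is free on both sides over each factor, which gives regularity and (I1). The formula $H_{S*C}^{-1}=H_S^{-1}+H_C^{-1}-1$, and the same formula for $A*C$, give (4).

So Theorem B applies to any algebra obtained by iterating these two operations, starting from one in which $f$ is regular and normal. Theorem C gives further examples.

If $S$ is right noetherian, (I2) allows only one summand, and this forces $R=S$. The non-normal cases of Theorem B are therefore non-noetherian. For non-normal elements of noetherian rings the applicable result is Theorem A.

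### 3.2. Two lemmas

From now on $f$ is inert over $R$, and $rf=f\nu(r)$ for $r\in R$. We may take $e_0=1$. Then $B$ embeds in $A$, and $A/B$ is free on each side. For $r_\gamma\in R$,
$$\textstyle\sum e_\gamma r_\gamma\in I\iff r_\gamma\in fR\text{ for all }\gamma.\tag{5}$$

For a left $B$-module $Y$, let ${}_\nu Y$ denote $Y$ with $b$ acting as $\nu(b)$. There is an isomorphism of $A$-bimodules
$$A\otimes_B{}_\nu A(-d)\xrightarrow{\ \sim\ }I/I^2,\qquad a\otimes a'\mapsto afa'.\tag{6}$$
Indeed, this map takes the right $A$-basis $e_\gamma\otimes1$ to the right $A$-basis $e_\gamma f$.

**Lemma 1.** We have $N=R$, and $S$ is a free right $R$-module.

*Proof.* Suppose $af\in fS$. Write $a=\sum e_\gamma(r_\gamma+fs_\gamma)$ with $r_\gamma\in R$ and $s_\gamma\in S$. Each $(r_\gamma+fs_\gamma)f$ lies in $fS$. By (I2) it must vanish for $\gamma\neq0$. Since $f$ is regular, $a\in R+fS$.

Now let $(a_j)\in N$ be homogeneous, and write $a_j=r_j+fs_j$. Then $a_{j+1}=\nu(r_j)+s_jf$, so $r_{j+1}-\nu(r_j)\in R\cap I=fR$. We may therefore take $r_j=\nu^j(r_0)$ for all $j$, and then $(s_j)\in N$. Thus $N=R+fN$, and $N=R$ by induction on degree.

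The connecting map $\operatorname{Tor}^R_1(A,k)\to I\otimes_Rk$ sends the natural basis to the classes of the $e_\gamma f$. These classes are independent even in $I\otimes_Sk$. So $\operatorname{Tor}_1^R(I,k)\to\operatorname{Tor}_1^R(S,k)$ is onto. But $I$ is a direct sum of copies of $S$ generated in positive degrees. Comparing lowest degrees gives $\operatorname{Tor}_1^R(S,k)=0$. ∎

By Lemma 1 and Theorem A, every factorization $\phi$ has entries in $R$ and satisfies $\Phi^{i+2}=\nu(\Phi^i)$. It gives a complete resolution $U=U(\phi)$ over $B$, with differentials $\Phi^i:U_{i+1}\to U_i$. The next lemma is the key step.

**Lemma 2.** The complex of right $B$-modules $W=U\otimes_B(A/B)$ is contractible. Hence $U\to U\otimes_BA$ is a homotopy equivalence over $B$.

*Proof.* Put $Q=A\otimes_Bk=S/(I+SR_+)$. As left $B$-modules, $Q=k\oplus Q_+$ and $Q_+\cong(A/B)\otimes_Bk$. So $W\otimes_Bk=U\otimes_BQ_+$. By (F2), it suffices to show that this complex is acyclic.

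*Step 1: $I\cap SR_+\subseteq IR_++Sf$.* We have $SR_+=\sum e_\gamma R_++IR_+$. Now apply (5) and the equality $fR=Rf$.

*Step 2: the map*
$$\iota:U\otimes_B{}_\nu Q_+\to U\otimes_BA\otimes_B{}_\nu Q_+$$
*is zero on homology.* Ignoring the degree shift, (6) gives an isomorphism of left modules
$$A\otimes_B{}_\nu Q_+\cong I/(I^2+IR_++Sf),\qquad 1\otimes\bar a\mapsto fa\quad(a\in S_+).$$

A cycle in $U_i\otimes_B{}_\nu Q_+$ is a column $\bar a$ over $Q_+$ killed by $\nu(\Phi^{i-1})=\Phi^{i+1}$. Lift it to a column $a$ over $S_+$. Then $\Phi^{i+1}a=g+c$, where $g$ has entries in $I$ and $c$ has entries in $SR_+$. Multiplying by $\Phi^i$ gives
$$fa=\Phi^ig+\Phi^ic .$$
The entries of $\Phi^ic$ thus lie in $I\cap SR_+$. By Step 1 they vanish in the quotient above. So $1\otimes\bar a=\Phi^i\bar g$ is a boundary.

*Step 3: comparison of degrees.* Let $h_i\in\mathbb Z\cup\{\infty\}$ be the lowest internal degree of $H_i(U\otimes_BQ_+)$. The map $\iota$ is injective, with cokernel $W\otimes_B{}_\nu Q_+$. By Step 2, the connecting map
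$$H_{i+1}(W\otimes_B{}_\nu Q_+)\longrightarrow H_i(U\otimes_B{}_\nu Q_+)=H_{i+2}(U\otimes_BQ_+)(d)$$
is onto. By (F2) applied to $W$, its source lies in internal degrees $\ge h_{i+1}$. Therefore $h_{i+2}\ge h_{i+1}+d$ for all $i$.

Fix $i$, and choose $m$ such that $U_i$ lies in degrees $\geq m$. Since $U_{i-2n}=U_i(nd)$, we have $h_{i-2n}\ge m-nd$. Hence
$$h_i\ge h_{i-2n}+2nd\ge m+nd\qquad\text{for all }n\geq0 .$$
So $h_i=\infty$. ∎

### 3.3. Proof of Theorem B

Let $X$ be the cokernel of $U_1\to U_0$, so that $\operatorname{Coker}\phi=X\otimes_BA$.

**The functor takes values in $\mathrm{TR}^{\mathbb Z}_S(A)$.** By (I1), both $U\otimes_BA$ and its dual $A\otimes_BU^*$ are acyclic. So $U\otimes_BA$ is a complete resolution of $\operatorname{Coker}\phi$.

The $B$–$S$-bimodule $J=I/fS$ is free over $S$, and $J\otimes_Sk\cong Q_+(-d)$ by (6). By Lemma 2 and (F2), the complex $U\otimes_BJ$ is contractible over $S$. Hence $X\otimes_BJ$ is projective over $S$.

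Since $A$ is a free left $B$-module, the sequence
$$0\to X\otimes_BJ\to X\otimes_B(S/fS)\to X\otimes_BA\to0$$
is exact. Its middle term is $X\otimes_RS$, the cokernel of the injective matrix $\Phi^0$ over $S$. Thus $\operatorname{pd}_S\operatorname{Coker}\phi\le1$.

**Full faithfulness.** Write $[-,-]$ for homotopy classes of chain maps. By Theorem A and (F3), the stable maps $\phi\to\phi'$ form the group $[U,U']_B$. The map to be shown bijective is
$$[U,U']_B\to[U\otimes_BA,\,U'\otimes_BA]_A=[U,\,U'\otimes_BA]_B .$$
It is bijective by Lemma 2.

**Syzygies.** Let $M$ have a resolution by finitely generated free $A$-modules, and let $\operatorname{pd}_SM<\infty$. We take syzygies in minimal resolutions. Since $\operatorname{pd}_SA\le1$, some syzygy $M'$ of $M$ has $\operatorname{pd}_SM'\le1$.

Put $Y=M'\otimes_B{}_\nu B(-d)$. By (3) and (6), $Y\otimes_BA$ is the direct sum of $\Omega_A^2M'$ and a free module. The functor $-\otimes_BA$ preserves minimal resolutions. So $X'=\Omega_BY$ satisfies $X'\otimes_BA\cong\Omega_A^3M'$. For the same reason $X'$ is finitely presented over $B$, and hence over $R$.

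By Lemma 1, $\operatorname{pd}_RM'\le1$. The module $Y$ is a shifted twist of $M'$ by an automorphism of $R$, so $\operatorname{pd}_RY\le1$. Hence $\operatorname{pd}_RX'\le1$, and $X'$ is the cokernel of an injective finite matrix $\alpha$ over $R$.

Since $X'f=0$, we have $\alpha\beta=f$ for some matrix $\beta$. Then $\alpha\beta\nu(\alpha)=\alpha f$, so $\beta\nu(\alpha)=f$. By (1) we obtain a factorization $\phi$ with $\operatorname{Coker}\phi\cong\Omega_A^nM$ for some $n$.

**Density.** Let $M\in\mathrm{TR}^{\mathbb Z}_S(A)$, and take $\phi$ and $n$ as above. Define $\psi$ by $\Psi^i=\Phi^{i-n}$. Then $\Omega^n\operatorname{Coker}\psi\cong\Omega^nM$ in the stable category. By (F3), $\operatorname{Coker}\psi\cong M$ in the stable category. ∎

## 4. Algebras with one homogeneous relation

Let $S$ and $f$ be as in Theorem C, and let $d=\deg f$. Recall that $S$ is a hereditary domain.

**Gerasimov's theorem** ([G]; see [B, Theorem 2.4]). For every $n\ge 0$, the subspaces $S_ifS_{n-i}$ $(0\le i\le n)$ generate a distributive lattice of subspaces of $S_{n+d}$.

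The cited statement assumes $d\geq 2$. For $d=1$ it is trivial, because in a suitable basis these subspaces are spanned by monomials.

### 4.1. The eigenring

We repeatedly use the following property of homogeneous elements of $S$, and its left-right mirror image.

**(L)** If $ab=a'b'\ne0$ and $\deg a\ge\deg a'$, then $a=a'c$ and $b'=cb$ for some $c$.

Indeed, in a threefold tensor product of graded pieces, $(a'\otimes S_q\otimes S_r)\cap(S_p\otimes S_q\otimes b)=a'\otimes S_q\otimes b$.

Let $P=\{u\in S:uf\in fS\}$. For $u\in P$ define $u'$ by $uf=fu'$. The *eigenring* of $f$ is $E=P/fS$. It has two homomorphisms $\lambda,\rho:E\to A$, induced by $u\mapsto u$ and $u\mapsto u'$. Property (L) gives the following.

* (P1) $P_q\subseteq fS$ for $q\ge d$. So $E_q=0$ for $q\ge d$, and $E_q=P_q$ for $q<d$.
* (P2) If $0\ne u\in P_q$ and $q\le d$, then $f=ub=bu'$ for some $b$. In particular, $\dim P_q\le1$.

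Conversely, $f=ub=bv$ implies $uf=fv$. So we also have:

* (P3) If $b$ is a border of $f$, then $E_{d-\deg b}\ne0$.

The description of $I/I^2$ in terms of the eigenring goes back to Dicks [D]. We derive the form we need.

**Lemma 3.** There are homogeneous elements $e_\gamma$ with $S=\bigoplus e_\gamma P$ and $I=\bigoplus e_\gamma fS$. The algebra $A$ is free as a right $E$-module via $\lambda$, and free as a left $E$-module via $\rho$. Moreover $I/I^2\cong A_\lambda\otimes_E{}_\rho A(-d)$.

*Proof.* Let the $e_\gamma$ lift a homogeneous basis of $S/SP_+$. Then $S=\sum e_\gamma P$ and $I=\sum e_\gamma fS$.

Suppose $a\in S_n$ and $af\in IS_+$. By Gerasimov's theorem,
$$af\in S_nf\cap\sum_{i<n}S_ifS_{n-i}=\sum_{i<n}(S_nf\cap S_ifS_{n-i})=\sum_{i<n}S_iP_{n-i}f .$$
So $a\in SP_+$. Thus the $e_\gamma f$ generate the graded free module $I$ minimally, and so they form a basis.

If $\sum e_\gamma u_\gamma=0$ with $u_\gamma\in P$, then $\sum e_\gamma fu_\gamma'=0$, so all $u_\gamma=0$. This proves the two direct sum decompositions. It follows that the $e_\gamma$ form a right $E$-basis of $A$. The isomorphism is then proved as for (6).

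Finally, $u\mapsto u'$ maps $P$ isomorphically onto $\{v:fv\in Sf\}$ and maps $fS$ onto $Sf$. So the statement about $\rho$ follows by symmetry. ∎

By (3) and Lemma 3, for every $A$-module $M$,
$$M_\lambda\otimes_E{}_\rho A\ \text{ is a second syzygy of }M.\tag{7}$$
Since ${}_\rho A$ is flat over $E$, it follows that
$$\operatorname{Ext}_A^{i+2}(M,A)\cong\operatorname{Ext}^i_E(M_\lambda,A_\rho)\qquad(i\ge1).\tag{8}$$
Here $A_\rho$ denotes $A$ as a *right* $E$-module via $\rho$. Lemma 3 does not assert that this module is free.

### 4.2. Proof of Theorem C(1)

Let $w$ be unbordered of degree $p$. Let $0\ne u\in P_q$ with $0<q<d$, and write $f=ub=bu'$.

Suppose $p\nmid\deg b$. By (L), $b=w^jb_1$, where $b_1$ is a left factor of $w$ with $0<\deg b_1<p$. This $b_1$ is also a right factor of $f$, and hence of $w$. So $b_1$ is a border of $w$, a contradiction.

Thus $p\mid q$. By (P2), $E=k[w]/(w^m)$ and $\lambda=\rho$. Lemma 3 now says that $f$ is inert over $k[w]$, with $B=E$. Every finitely generated graded $B$-module is totally reflexive and has a finite free resolution over $k[w]$. So Theorems A and B give the stated equivalence.

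The right $B$-module $A$ is free, and hence injective. By (8), $\operatorname{Ext}_A^3(-,A)=0$. The same holds on the left by symmetry.

A Gorenstein projective module is a second syzygy of some module $M$. By (7) and Schanuel's lemma, it agrees with $M\otimes_BA$ up to projective summands. Every $B$-module is a direct sum of cyclic modules, so $M\otimes_BA$ is a direct sum of modules $A/w^jA$. Conversely, these modules are totally reflexive by Theorem B, so their direct sums are Gorenstein projective. ∎

### 4.3. Proof of Theorem C(2)

Let $w$ be bordered. A border of $w$ is a border of $f$, so $E\ne k$ by (P3). Let $p$ be the least positive degree occurring in $E$, and choose $0\ne u\in P_p$. The following is an analogue of the Fine–Wilf periodicity lemma for words.

**Lemma 4.** If $P_q\ne0$ and $q\le d-p$, then $p\mid q$.

*Proof.* We use induction on $q$, and may assume $q\ge p$. Let $0\neq v\in P_q$. By (P2), $uv=\kappa\,vu$ for some nonzero scalar $\kappa$. By (L), $v=uz$ for some $z$. Substituting this on the right and cancelling $u$ gives $v=\kappa\,zu$. Hence $(zf)u'=zuf\in fS$, and (L) gives $zf\in fS$. So $P_{q-p}\ne0$. ∎

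Suppose that $\operatorname{Ext}^i_A(M,A)=0$ for $i\gg0$. We claim that $M_\lambda$ is free over $E$.

*Case 1: $E_q\ne0$ for some $q$ not divisible by $p$.* Let $e$ span $E_q$. By Lemma 4, $q>d-p$, so $eE_+=E_+e=0$. If two positive degrees occurring in $E$ had sum $q$, both would be less than $d-p$ and hence divisible by $p$. So $(E_+^2)_q=0$. It follows that $ke\cong k$ is a direct summand of the module $E_+=\Omega_Ek$, with the other graded pieces as a complement.

Suppose $M_\lambda$ is not free. Take its minimal free resolution $G$ over the artinian local ring $E$, and let $g$ be a basis element of $G_1$. Then
$$kge\subseteq\Omega_E^2M_\lambda\subseteq G_1E_+ ,$$
and $kge$ is a direct summand of $G_1E_+$. So $k$ is a direct summand of $\Omega^2_EM_\lambda$, and therefore of every later syzygy. By (8), $\operatorname{Ext}^1_E(k,A_\rho)=0$.

The map $E_+\to ke\xrightarrow{\rho}A_\rho$ therefore extends to $E$. That is, some $y\in A$ satisfies $y\rho(e)=\rho(e)$ and $y\rho(u)=0$. The elements $\rho(e)$ and $\rho(u)$ are nonzero and homogeneous. So the constant term of $y$ is both $1$ and $0$, a contradiction.

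*Case 2: every degree occurring in $E$ is divisible by $p$.* Then $E=k[u]/(u^l)$, where $l=\lceil d/p\rceil\ge2$.

We first show that $p\nmid d$. If $p\mid d$, then $u^l\in P_d=kf$, so $m\ge l\geq2$. Then $w\in P$ has degree $d/m\le p$, so $\deg w=p$ by minimality of $p$. By (P3), a border of $w$ now gives a degree occurring in $E$ that is not divisible by $p$. This is a contradiction.

Apply (P2) to $u^{l-1}$. It gives $f=b(u')^{l-1}$ with $0<\deg b<p$. In $A_\rho$, the element $b$ is nonzero and is killed by $u^{l-1}$. For degree reasons it is not in $A\rho(u)$. So $A_\rho$ is not free.

Every $E$-module is a direct sum of cyclic modules. Also $\operatorname{Ext}^i_E$ between two non-free cyclic modules is nonzero for all $i$. So (8) forces $M_\lambda$ to be free.

This proves the claim, and (7) then gives $\operatorname{pd}_AM\le2$. A Gorenstein projective module satisfies the hypothesis on $M$, and is projective once it has finite projective dimension. Finally, $k$ is not free over $E$, so $\operatorname{Ext}^i_A(k,A)\ne0$ for infinitely many $i$. Thus $A$ has infinite self-injective dimension. ∎

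### 4.4. Proof of Theorem C(3)

If $w$ is unbordered, (E2) holds by part 1 and Theorem B. So assume that $w$ is bordered. By part 2, $\underline{\mathrm{TR}}^{\mathbb Z}_S(A)=0$.

If $m\ge2$, the factorization $(w,cw^{m-1})$ has the non-projective cokernel $A/wA$. By part 2 this module is not totally reflexive, so (E2) fails.

Let $m=1$. We show that $N=k[f]$. By (P1), $N_q=fN_{q-d}$ for $q\ge d$. Suppose $0\ne a\in N_q$ with $0<q<d$. The space $N_q\subseteq P_q$ is one-dimensional and stable under $\nu$, so $af$ is a scalar multiple of $fa$.

Two nonzero homogeneous elements of positive degree that commute up to a scalar are scalar multiples of powers of a common element. Indeed, if $ab=\kappa\,ba$ and $\deg b\ge\deg a$, then (L) gives $b=az$ with $az=\kappa\,za$, and we can induct on the sum of the degrees. Applied to $a$ and $f$, this contradicts $m=1$.

Thus $N/fN=k$. By Theorem A, $\underline{\mathrm{NMF}}^{\mathbb Z}_S(f)=0$, so (E2) holds. ∎
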